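\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\nablaR}{\nabla_{\mathrm R}}
\newcommand{\WR}{W_{\mathrm R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conclusion}[theorem]{Conclusion}
\numberwithin{equation}{section}
\begin{document}
\title[The $J$-Method without Damping]{Global Convergence of the Undamped $J$-Method\\ for the Gross-Pitaevskii Eigenvalue Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the $J$-method for the Gross-Pitaevskii eigenvalue problem with rotation. Its convergence theory has so far been either local or dependent on damping, and in the second case it provides only convergent subsequences. We prove that damping is unnecessary. If the spectral shift lies between one half and a fixed multiple of the current energy, then the full sequence of undamped iterates converges in $H^1$ to an eigenfunction, for every initial value and without any nondegeneracy assumption. The proof rests on a Lyapunov function which couples the energy with the maximal density. For arbitrary bounded nonnegative shifts, we show that finitely many damped steps suffice. Finally, a residual correction of the Rayleigh shift gives quadratic convergence near ground states and excited states of Morse--Bott type.
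\end{abstract}

\section{Introduction}
We consider the Gross-Pitaevskii eigenvalue problem (GPEVP)
\begin{equation}\label{eq:GPEVP}
\big[-\Delta+W-\Omega\mathcal L_z+\kappa|u^*|^2\big]u^*=\lambda^*u^*,\qquad \|u^*\|_{L^2(\D)}=1,
\end{equation}
with homogeneous Dirichlet conditions on a bounded Lipschitz domain $\D\subset\R^d$, $d\in\{2,3\}$. The data are a trapping potential $W\in L^\infty(\D,\R)$, an angular velocity $\Omega\in\R$, and an interaction strength $\kappa\ge0$, and $\mathcal L_z=-\ci(x_1\partial_2-x_2\partial_1)$. The solutions describe stationary states of a rotating Bose-Einstein condensate and are the constrained critical points of an energy $E$.

Iterative solvers for \eqref{eq:GPEVP} are surveyed in \cite{HJ25}. Their global analysis usually enforces a decay of the energy by a restriction of the step size. This is the case for Sobolev gradient methods \cite{HP20,HY25} and for the general preconditioned gradient methods of \cite{FT25}. Convergence of the full sequence is typically obtained from positivity in the nonrotating case \cite{HP20,LZZ26}, or locally near a minimizer \cite{HY25,FT25}. In the local regime, \cite{FHT26} identifies the Morse--Bott condition as the threshold between linear and sublinear rates. Newton-type methods are studied in \cite{WWB17,APS24}.

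The $J$-method of Jarlebring, Kvaal, and Michiels \cite{JKM14} is the inverse iteration
\begin{equation}\label{eq:Jplain}
u^{n+1}=\frac{(J(u^n)+\sigma_n\I)^{-1}\I u^n}{\|(J(u^n)+\sigma_n\I)^{-1}\I u^n\|_{L^2(\D)}},
\end{equation}
where $J$ is the Jacobian of a scaling-invariant form of the nonlinear operator and $\sigma_n$ is a shift. Altmann, Henning, and Peterseim \cite{AHP21} proved two results on it. First, \eqref{eq:Jplain} converges locally and linearly if $\lambda^*$ is a simple eigenvalue of $J(u^*)$. Simplicity fails for complex-valued states, and Henning and Huynh \cite{HH26} recently obtained local linear convergence, modulo the phase, to quasi-isolated ground states. Second, a damped version with shift $\sigma\ge\frac43E(u^0)$ and sufficiently small step sizes converges globally along subsequences. We are not aware of a global result for the iteration \eqref{eq:Jplain} itself.

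Our main result, Theorem~\ref{thm:main}, provides one. For every normalized $u^0\in H^1_0(\D)$, the iteration \eqref{eq:Jplain} with
\[
\sigma_n=\tfrac12E(u^n)
\]
is well defined, and the full sequence converges in $H^1(\D)$ to an eigenfunction. Larger multiples of the energy are admissible as well, and so are fixed shifts above an explicit threshold. The factor $\frac12$ does not depend on $\D$, $W$, $\Omega$, or $\kappa$. Without rotation, nonnegative initial values lead to the ground state. The proof, given in Section~\ref{sec:main}, does not rely on energy decay in every step. Instead, we show that the energy can only increase if the maximal density is large compared with the energy, and that a maximum principle then reduces this density by a fixed factor.

Section~\ref{sec:small} treats all shifts $\sigma_n\ge0$, for which an explicit step size gives convergence of the full sequence and equals one after finitely many steps. Whether these finitely many damped steps can also be dropped remains open. We show that our Lyapunov function fails for the factor $\frac16$, and that the unshifted iteration can cycle after a Galerkin discretization. In Section~\ref{sec:quad} we improve the local rates of \cite{AHP21,HH26} from linear to quadratic by an adaptive shift, and we combine this with the global theorem.

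\section{The $J$-method for the GPEVP}\label{sec:method}
\subsection{Energy and residual}
We regard $V=H^1_0(\D,\C)$ as a real Hilbert space and write $z\cdot z'=\Re(z\overline{z'})$, with the usual summation for vectors. The $L^2$-product is $(v,z)=\int_\D v\cdot z\dx$, its norm is $\|\cdot\|$, and $\I v=(v,\cdot\,)\in V^*$. With $R=(x_2,-x_1)$, extended by zero if $d=3$, we set $\nablaR v=\nabla v+\frac{\ci\Omega}{2}Rv$. Throughout, we assume
\[
\WR:=W-\tfrac14\Omega^2|R|^2\ge0,
\]
which is weaker than the condition $W\ge\Omega^2|x|^2$ in \cite{AHP21}. Let
\[
a(v,z)=\int_\D\nablaR v\cdot\nablaR z+\WR\,v\cdot z\dx,\qquad \|v\|_V^2=a(v,v).
\]
The identity $|v|\nabla|v|=\Re(\overline v\,\nablaR v)$ gives the diamagnetic inequality $|\nabla|v||\le|\nablaR v|$. Hence $\|v\|_V^2\ge\lambda_1\|v\|^2$ for some $\lambda_1>0$, and $\|\cdot\|_V$ is equivalent to the $H^1$-norm. On the sphere $\Sph=\{u\in V:\|u\|=1\}$ we consider
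\[
E(u)=\tfrac12\|u\|_V^2+\tfrac\kappa4\|u\|_{L^4}^4\ge\tfrac12\lambda_1,\qquad
\lambda(u)=\langle E'(u),u\rangle\le4E(u).
\]
The eigenfunctions of \eqref{eq:GPEVP} are the zeros in $\Sph$ of the residual
\[
r(u)=E'(u)-\lambda(u)\I u,\qquad \varrho(u):=\|r(u)\|_{V^*}.
\]
We write $T_u=\{v\in V:(u,v)=0\}$ and $P_uv=v-(u,v)u$, so that $\langle r(u),v\rangle=\langle E'(u),P_uv\rangle$.

\subsection{The iteration}
Fix $u\in\Sph$ and $\sigma\in\R$, and let
\[
b(v,z):=\langle E''(u)v,z\rangle+\sigma(v,z)
=a(v,z)+\sigma(v,z)+\kappa\int_\D|u|^2v\cdot z+2(u\cdot v)(u\cdot z)\dx .
\]
The shifted $J$-operator $J_\sigma(u)=J(u)+\sigma\I$ of \cite{AHP21} is given by
\[
\langle J_\sigma(u)v,z\rangle=b(v,z)-2\kappa(u,v)\int_\D|u|^2u\cdot z\dx .
\]
It is convenient to write the method as a regularized Newton method on $\Sph$. This connection is known, cf.~\cite{JKM14,JU22,HH26}. The direction $h\in T_u$ is defined by
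\begin{equation}\label{eq:h}
b(h,v)=-\langle E'(u),v\rangle\qquad\text{for all }v\in T_u,
\end{equation}
and the step with step size $\tau>0$ is
\begin{equation}\label{eq:step}
u^+=\frac{u+\tau h}{\|u+\tau h\|}.
\end{equation}
Note that $\|u+\tau h\|^2=1+\tau^2\|h\|^2$. Applying \eqref{eq:h}--\eqref{eq:step} to $u^n$ with parameters $\sigma_n,\tau_n$ defines $h^n$ and $u^{n+1}$. We call the step \emph{undamped} if $\tau=1$.

Set $w:=u+h$. Since $J_\sigma(u)u=E'(u)+\sigma\I u$, the functional $J_\sigma(u)w$ vanishes on $T_u$. Thus $J_\sigma(u)w=\gamma\I u$ for some $\gamma\in\R$, that is,
\begin{equation}\label{eq:w}
b(w,v)=\int_\D(\gamma+2\kappa|u|^2)\,u\cdot v\dx\qquad\text{for all }v\in V.
\end{equation}
If $J_\sigma(u)$ is invertible, then $\gamma^{-1}=(J_\sigma(u)^{-1}\I u,u)$, and \eqref{eq:step} is exactly the damped $J$-method of \cite{AHP21}. If moreover $\gamma>0$ and $\tau=1$, it is \eqref{eq:Jplain}.

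\begin{lemma}[feasibility]\label{lem:feasible}
For $u\in\Sph$ and $\sigma\ge0$, problem \eqref{eq:h} has a unique solution, and
\begin{equation}\label{eq:gamma}
b(h,h)\le4E(u),\qquad \sigma-\tfrac14E(u)\le\gamma\le\sigma+4E(u).
\end{equation}
If $\sigma>\frac14E(u)$, then $\gamma>0$ and $J_\sigma(u)$ is invertible.
\end{lemma}
\begin{proof}
Unique solvability follows from
\begin{equation}\label{eq:coercive}
b(v,v)\ge\|v\|_V^2+\sigma\|v\|^2+3\kappa\int_\D(u\cdot v)^2\dx .
\end{equation}
Testing \eqref{eq:h} with $h$ gives
\begin{equation}\label{eq:tested}
b(h,h)+a(u,h)+\kappa\int_\D|u|^2u\cdot h\dx=0.
\end{equation}
By the Cauchy--Schwarz inequality, $b(h,h)\le\lambda(u)^{1/2}b(h,h)^{1/2}$, which proves the first bound. Now test \eqref{eq:w} with $u$ and add $t$ times \eqref{eq:tested}. For every $t\in\R$ this yields
\[
\gamma=\sigma+\|u\|_V^2+(1+t)\,a(u,h)+\kappa\int_\D|u|^4+(3+t)|u|^2u\cdot h\dx+t\,b(h,h).
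\]
We insert \eqref{eq:coercive} and complete the squares. The choices $t=-3$ and $t=2$ give, respectively,
\[
\gamma\le\sigma+\tfrac43\|u\|_V^2+\kappa\|u\|_{L^4}^4,\qquad
\gamma\ge\sigma-\tfrac18\|u\|_V^2-\tfrac\kappa{24}\|u\|_{L^4}^4 .
\]
This proves \eqref{eq:gamma}. Finally, let $\gamma>0$ and $J_\sigma(u)(\alpha w+v)=0$ with $\alpha\in\R$, $v\in T_u$. Testing with $v$ gives $b(v,v)=0$, so $v=0$ and then $\alpha=0$. Being an injective compact perturbation of $a$, the operator $J_\sigma(u)$ is invertible.
\end{proof}

\section{A criterion for convergence of the full sequence}\label{sec:criterion}
Due to the phase invariance, eigenfunctions are never isolated. To pass from subsequences to the full sequence we use the \L{}ojasiewicz--Simon inequality in the following form \cite[Th.~1]{FM20}.

\begin{proposition}\label{prop:LS}
Let $F$ be real analytic near a point $u^*$ of a real Hilbert space $V$. Assume that $F'(u^*)=0$ and that $F''(u^*)\colon V\to V^*$ is Fredholm of index zero. Then there are $\vartheta\in(0,\frac12]$ and $C,\delta>0$ such that $|F(u)-F(u^*)|^{1-\vartheta}\le C\|F'(u)\|_{V^*}$ whenever $\|u-u^*\|_V<\delta$.
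\end{proposition}

The next lemma follows the argument of \cite{AMA05}. For other applications of \L{}ojasiewicz inequalities to the GPEVP, see \cite{Zha22,FHT26}.

\begin{lemma}\label{lem:criterion}
Let $u^0\in\Sph$, let the shifts $\sigma_n\ge0$ be bounded, and let $0<\tau_n\le2$. Assume that there is $c>0$ such that, for all sufficiently large $n$,
\begin{equation}\label{eq:decrease}
E(u^n)-E(u^{n+1})\ge c\,\|h^n\|_V^2 .
\end{equation}
Then $h^n\to0$ in $V$, and $u^n$ converges in $V$ to a normalized eigenfunction.
\end{lemma}
\begin{proof}
We may assume \eqref{eq:decrease} for all $n$. Then $E(u^n)$ decreases to a limit $E^*$, the sequence $u^n$ is bounded in $V$, and $h^n\to0$. From $\langle r(u),v\rangle=-b(h,P_uv)$ and \eqref{eq:step} we obtain
\begin{equation}\label{eq:compare}
\varrho(u^n)+\|u^{n+1}-u^n\|_V\le C\|h^n\|_V .
\end{equation}
Along a subsequence, $\lambda(u^n)$ converges and $u^n$ converges to some $u^*\in\Sph$, weakly in $V$ and strongly in $L^4(\D)$. Along this subsequence,
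\[
a(u^n,\cdot\,)=r(u^n)+\lambda(u^n)\I u^n-\kappa(|u^n|^2u^n,\cdot\,)
\]
converges in $V^*$. Hence the subsequence converges strongly in $V$, and we have $r(u^*)=0$ and $E(u^*)=E^*$.

The function $F(v)=E(v/\|v\|)$ is analytic near $u^*$, it satisfies $F'=r$ on $\Sph$, and $F''(u^*)$ is a compact perturbation of $a$. Thus Proposition~\ref{prop:LS} applies. Let $e_n=E(u^n)-E^*$. If $e_n=0$ for some $n$, then the sequence is eventually constant by \eqref{eq:decrease}. Otherwise, concavity together with \eqref{eq:decrease} and \eqref{eq:compare} shows that
\[
e_n^\vartheta-e_{n+1}^\vartheta\ge\vartheta\,\frac{e_n-e_{n+1}}{e_n^{1-\vartheta}}\ge c'\|u^{n+1}-u^n\|_V
\qquad\text{whenever }\|u^n-u^*\|_V<\delta,
\]
with a constant $c'>0$. Choose $N$ with $\|u^N-u^*\|_V+e_N^\vartheta/c'<\delta$. By induction, all later iterates stay in this ball, and $\sum_{n\ge N}\|u^{n+1}-u^n\|_V\le e_N^\vartheta/c'$. The full sequence therefore converges to $u^*$.
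\end{proof}

\section{Global convergence of the undamped $J$-method}\label{sec:main}
For $u\in\Sph\cap L^\infty(\D)$ we define
\[
M(u):=\max\Big\{E(u),\ \tfrac4{21}\,\kappa\|u\|_{L^\infty}^2\Big\}.
\]
The aim of this section is to show that $M$ never increases and that \eqref{eq:decrease} holds after finitely many steps.

\subsection{A maximum principle}
The bound on the new density is expressed through the continuous increasing function
\[
g(s):=\begin{cases}\frac{21}8+\frac{39}8s,&0\le s\le\frac12,\\[1mm] \frac{21}4-\frac3{16s+8},&s\ge\frac12 .\end{cases}
\]
It satisfies $g(\frac12)=\frac{81}{16}$ and $g<\frac{21}4$. The function $\frac5{18}g(s)-s$ increases on $[0,\frac12]$, and for $s\ge\frac12$ it is at most $\frac{35}{24}-\frac12$. Hence
\begin{equation}\label{eq:g}
\tfrac5{18}\,g(s)-s\le\tfrac{23}{24}\qquad\text{for all }s\ge0 .
\end{equation}

\begin{lemma}\label{lem:max}
Let $u\in\Sph$ and $\sigma\ge\frac12E(u)$. Then $w=u+h$ belongs to $L^\infty(\D)$. If also $u\in L^\infty(\D)$ and $m:=M(u)$, then
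\[
\kappa\|w\|_{L^\infty}^2\le m\,g(\sigma/m).
\]
\end{lemma}
\begin{proof}
For $k>0$ let $\chi=(1-k/|w|)_+$ and $\D_k=\{|w|>k\}$. Then $\chi w\in V$, and on $\D_k$ the diamagnetic inequality gives
\[
\nablaR w\cdot\nablaR(\chi w)=\chi|\nablaR w|^2+\frac k{|w|}\,|\nabla|w||^2\ge|\nabla|w||^2 .
\]
Testing \eqref{eq:w} with $\chi w$ and using $\WR\ge0$, we find
\begin{equation}\label{eq:trunc}
\int_{\D_k}|\nabla|w||^2+\chi\Big[(\sigma+\kappa|u|^2)|w|^2+2\kappa(u\cdot w)^2-(\gamma+2\kappa|u|^2)\,u\cdot w\Big]\dx\le0 .
\end{equation}

We first prove boundedness by Stampacchia's method. Recall that $\gamma>0$ by Lemma~\ref{lem:feasible}. Since $V\subset L^6(\D)$, the function $f=(\gamma+2\kappa|u|^2)|u|$ lies in $L^2(\D)$, and \eqref{eq:trunc} implies $\|\nabla(|w|-k)_+\|^2\le\int_\D f\,(|w|-k)_+\dx$. The Sobolev and H\"older inequalities give $\|(|w|-k)_+\|_{L^6}\le C\|f\|\,|\D_k|^{1/3}$. Thus $(l-k)^6|\D_l|\le C|\D_k|^2$ for all $l>k$. Since the exponent on the right exceeds one, $|\D_k|=0$ for large $k$, see \cite[Ch.~II, Lem.~B.1]{KS80}.

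For the quantitative bound we may assume $\kappa>0$. We introduce
\[
s=\frac\sigma m,\qquad z=\frac{\kappa|u|^2}m\in\big[0,\tfrac{21}4\big],\qquad y=\frac{\kappa|w|^2}m,\qquad p=\frac{\kappa\,u\cdot w}m\le\frac{z+y}2 .
\]
The bracket in \eqref{eq:trunc} equals $m^2\kappa^{-1}B$ with
\[
B=(s+z)\,y+2p^2-(\gamma/m+2z)\,p .
\]
It suffices to show that $B>0$ whenever $y>g(s)$, because then \eqref{eq:trunc} with $\kappa k^2=m\,g(s)$ forces $|\D_k|=0$. The case $p\le0$ is clear, so let $p>0$. By \eqref{eq:gamma} and $E(u)\le\min\{m,2\sigma\}$, we have $\gamma/m\le\min\{9s,\,s+4\}$.

If $s\le\frac12$, then minimizing over $p$ gives
\[
B\ge(s+z)\big(y-\varphi(s,z)\big),\qquad \varphi(s,z):=\frac{(9s+2z)^2}{8(s+z)} .
\]
With $\varphi(0,0)=0$, the function $\varphi$ is convex on the rectangle $[0,\frac12]\times[0,\frac{21}4]$, where $g$ is affine. Its values at the corners are
\[
\varphi(0,0)=0,\quad \varphi(0,\tfrac{21}4)=\tfrac{21}8,\quad \varphi(\tfrac12,0)=\tfrac{81}{16},\quad \varphi(\tfrac12,\tfrac{21}4)=\tfrac{225}{46}<\tfrac{81}{16}.
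\]
Hence $\varphi(s,z)\le g(s)$ on the whole rectangle, and $B>0$.

If $s>\frac12$, then $y>g(s)>\frac{81}{16}\ge\varphi(\frac12,z)$, and
\begin{align*}
B&\ge\Big[(\tfrac12+z)\,y+2p^2-(\tfrac92+2z)\,p\Big]+(s-\tfrac12)(y-p)\\
&\ge\tfrac12\big(y-\tfrac{81}{16}\big)+\tfrac12(s-\tfrac12)\big(y-\tfrac{21}4\big)
=\tfrac12(s+\tfrac12)\big(y-g(s)\big)>0.\qedhere
\end{align*}
\end{proof}

\subsection{The Lyapunov function}
The next estimate involves no Sobolev constant. It bounds the loss of energy decay by the maximal density of $w$ alone.

\begin{lemma}\label{lem:energy}
Let $u\in\Sph$, $\sigma\ge0$, $0<\tau\le1$, and assume $w\in L^\infty(\D)$. Then
\[
E(u)-E(u^+)\ge\frac{\tau^2}2\|h\|_V^2+\tau^2\|h\|^2\Big(E(u^+)+\sigma-\tfrac5{18}\kappa\|w\|_{L^\infty}^2\Big).
\]
\end{lemma}
\begin{proof}
Let $e=\tau h$ and $\omega=1/\tau\ge1$, so that $w=u+\omega e$ and $-\langle E'(u),e\rangle=\omega\,b(e,e)$. Expanding the quartic energy gives
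\begin{equation}\label{eq:expand}
E(u)-E(u+e)=(\omega-\tfrac12)\langle E''(u)e,e\rangle+\omega\sigma\|e\|^2-\kappa\int_\D(u\cdot e)|e|^2+\tfrac14|e|^4\dx .
\end{equation}
At points where $e\ne0$, put $\xi=u\cdot e/|e|^2$. Using $|u|^2|e|^2\ge(u\cdot e)^2$ and $|w|^2|e|^2\ge(w\cdot e)^2$, we obtain
\begin{multline*}
(\omega-\tfrac12)\big(|u|^2|e|^2+2(u\cdot e)^2\big)-(u\cdot e)|e|^2-\tfrac14|e|^4+\tfrac5{18}|w|^2|e|^2\\
\ge|e|^4\Big[3(\omega-\tfrac12)\xi^2-\xi-\tfrac14+\tfrac5{18}(\xi+\omega)^2\Big].
\end{multline*}
For $\omega=1$ the bracket equals $(\frac43\xi-\frac16)^2$. Its derivative with respect to $\omega$ is $3\xi^2+\frac59(\xi+\omega)$, which is positive for $\omega\ge1$. The bracket is therefore nonnegative, and \eqref{eq:expand} implies
\[
E(u)-E(u+e)\ge\tfrac12\|e\|_V^2+\big(\sigma-\tfrac5{18}\kappa\|w\|_{L^\infty}^2\big)\|e\|^2 .
\]
Finally, $u+e=(1+\|e\|^2)^{1/2}u^+$ gives $E(u+e)\ge(1+\|e\|^2)E(u^+)$.
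\end{proof}

\begin{proposition}\label{prop:lyapunov}
Let $u\in\Sph\cap L^\infty(\D)$, $\frac12E(u)\le\sigma\le\Theta E(u)$, and $0<\tau_{\min}\le\tau\le1$. With $q:=1-\tau_{\min}/(28\Theta+14)<1$ we have
\begin{equation}\label{eq:lyapunov}
M(u^+)\le\max\{E(u),\,q\,M(u)\}\le M(u).
\end{equation}
Moreover, if $E(u^+)\ge\frac{23}{24}M(u)$, then $E(u)-E(u^+)\ge\frac12\tau_{\min}^2\|h\|_V^2$.
\end{proposition}
\begin{proof}
Let $m=M(u)$. Lemma~\ref{lem:max} and \eqref{eq:g} show that $\frac5{18}\kappa\|w\|_{L^\infty}^2-\sigma\le\frac{23}{24}m$. The last assertion thus follows from Lemma~\ref{lem:energy}. In particular, $E(u^+)\le\max\{E(u),\frac{23}{24}m\}$, and $\frac{23}{24}<q$ because $\Theta\ge\frac12$. Further, $|u^+|^2\le(1-\tau)|u|^2+\tau|w|^2$ and $\sigma/m\le\Theta$. Another application of Lemma~\ref{lem:max} gives
\[
\tfrac4{21}\kappa\|u^+\|_{L^\infty}^2\le\big(1-\tau+\tfrac4{21}\tau\,g(\Theta)\big)m=\Big(1-\frac\tau{28\Theta+14}\Big)m\le q\,m.\qedhere
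\]
\end{proof}

\subsection{Convergence}
We can now prove the main result.

\begin{theorem}[global convergence without damping]\label{thm:main}
Let $u^0\in\Sph$ be arbitrary and assume that, for some constant $\Theta$,
\[
\tfrac12E(u^n)\le\sigma_n\le\Theta E(u^n)\qquad\text{for all }n\ge0 .
\]
Then the undamped $J$-method \eqref{eq:Jplain} is well defined, and the full sequence $u^n$ converges in $H^1(\D)$ to a normalized eigenfunction of \eqref{eq:GPEVP}. The values $M(u^n)$, $n\ge1$, are nonincreasing, and so are the energies after finitely many steps.

If $u^0\in L^\infty(\D)$, then the same holds for \eqref{eq:step} with any step sizes $\tau_n\in[\tau_{\min},1]$, where $\tau_{\min}>0$, and $M(u^n)$ is nonincreasing from $n=0$ on.
\end{theorem}
\begin{proof}
The iteration is well defined by Lemma~\ref{lem:feasible}. In both cases Lemma~\ref{lem:max} shows that $u^n\in L^\infty(\D)$ for $n\ge1$. By \eqref{eq:lyapunov}, the sequence $M_n:=M(u^n)$ decreases to a limit $M^*\ge\frac12\lambda_1>0$. In particular, the shifts are bounded. For large $n$ we have $qM_n<M^*\le M_{n+1}$, so that \eqref{eq:lyapunov} forces
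\[
M_{n+1}\le E(u^n)\le M_n .
\]
Hence $E(u^n)\to M^*$, and $E(u^{n+1})\ge\frac{23}{24}M_n$ for all large $n$. The last part of Proposition~\ref{prop:lyapunov} now gives \eqref{eq:decrease}, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{conclusion}[fixed shift]\label{con:fixed}
If $u^0\in\Sph\cap L^\infty(\D)$, then the assertions of Theorem~\ref{thm:main} hold for every fixed shift
\[
\sigma\ge\max\big\{\tfrac12E(u^0),\ \tfrac2{21}\kappa\|u^0\|_{L^\infty}^2\big\}.
\]
\end{conclusion}
\begin{proof}
Take $\Theta=2\sigma/\lambda_1$. By induction, \eqref{eq:lyapunov} gives $E(u^n)\le M(u^n)\le M(u^0)\le2\sigma$ for all $n$.
\end{proof}

In particular, the shift $\frac43E(u^0)$ of \cite{AHP21} needs no damping if $\kappa\|u^0\|_{L^\infty}^2\le14E(u^0)$. Fixed shifts for unbounded initial values are covered by Theorem~\ref{thm:small} below, with a threshold that depends on $\kappa$. The lower bound on $\gamma$ also makes the ground state result of \cite{AHP21}, which requires damping and a sufficiently large shift, explicit.

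\begin{conclusion}[convergence to the ground state]
Let $\Omega=0$ and $u^0\ge0$. In the setting of Theorem~\ref{thm:main}, all iterates are nonnegative and converge in $H^1(\D)$ to the positive ground state.
\end{conclusion}
\begin{proof}
Let $u\ge0$. Testing \eqref{eq:w} with $\ci\,\Im w$ shows that $w$ is real. It thus solves
\[
(-\Delta+W+\sigma+3\kappa u^2)\,w=(\gamma+2\kappa u^2)\,u .
\]
The right-hand side is nonnegative because $\gamma>0$. Testing with $\min\{w,0\}$ gives $w\ge0$, and hence $u^+\ge0$. The limit is a nonnegative normalized eigenfunction, and the only such function is the ground state, see \cite{CCM10} and \cite[Lem.~5.4]{HP20}.
\end{proof}

\section{Small shifts}\label{sec:small}
\subsection{Finitely many damped steps}
For $\sigma\ge0$ we define the computable step size
\[
\hat\tau:=\min\Big\{1,\ \frac12\Big(\frac{b(h,h)}{\kappa\|h\|_{L^4}^4}\Big)^{1/2}\Big\},
\]
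with $\hat\tau=1$ if the denominator vanishes. By the Gagliardo--Nirenberg and diamagnetic inequalities, there is a constant $C_d$, depending only on $d$, such that $\|v\|_{L^4}^4\le C_d\|v\|^{4-d}\|v\|_V^d$ for all $v\in V$.

\begin{theorem}[arbitrary nonnegative shifts]\label{thm:small}
Let $u^0\in\Sph$ and let the shifts $\sigma_n\ge0$ be bounded. Assume that $\tau_n\le\hat\tau_n$ and $\inf_n\tau_n>0$, or that $\tau_n$ minimizes $E(u^{n+1})$ over $(0,2]$. Then the energy is nonincreasing, and the full sequence $u^n$ converges in $H^1(\D)$ to a normalized eigenfunction. Moreover, $\hat\tau_n=1$ for all but finitely many $n$, and
\begin{equation}\label{eq:taulow}
\hat\tau_n\ge\min\Big\{1,\ \frac{(\lambda_1+\sigma_n)^{1-d/4}}{4\,(C_d\,\kappa E(u^0))^{1/2}}\Big\}\qquad\text{for all }n .
\end{equation}
In particular, the choice $\tau_n=\hat\tau_n$ is admissible and damps only finitely many steps. It damps no step if $\lambda_1+\sigma_n\ge(16\,C_d\,\kappa E(u^0))^{2/(4-d)}$ for all $n$.
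\end{theorem}
\begin{proof}
Write $\beta=b(h,h)$ and $Q=\kappa\|h\|_{L^4}^4$, and let $\tau\le\hat\tau$, so that $\tau^2Q\le\beta/4$. By \eqref{eq:coercive} we have $\kappa\int_\D|u\cdot h|\,|h|^2\dx\le(\beta Q/3)^{1/2}$. Together with \eqref{eq:expand} and $E(u^+)\le E(u+\tau h)$, this gives
\[
E(u)-E(u^+)\ge\tau\beta-\tau^2\beta\Big(\frac12+\frac1{2\sqrt3}+\frac1{16}\Big)\ge\frac\tau7\,\beta\ge\frac\tau7\,\|h\|_V^2 .
\]
A line search decreases the energy at least as much as the step size $\hat\tau$ does. Hence $E(u^n)\le E(u^0)$ in both cases. From $\beta\ge\|h\|_V^2$ and $\beta\ge(\lambda_1+\sigma)\|h\|^2$ we obtain
\[
Q\le C_d\,\kappa\,(\lambda_1+\sigma)^{d/2-2}\beta^2 .
\]
Since $\beta\le4E(u)$ by \eqref{eq:gamma}, this proves \eqref{eq:taulow}. Thus \eqref{eq:decrease} holds, and Lemma~\ref{lem:criterion} applies. Finally, $h^n\to0$ implies $\beta\to0$ along the iteration, so the bound on $Q$ shows that $\hat\tau_n=1$ for large $n$.
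\end{proof}

This theorem contains the global convergence theorem of \cite{AHP21}. It removes both the lower bound $\frac43E(u^0)$ on the shift and the passage to subsequences.

\subsection{Limitations}
We do not know whether the undamped iteration for \eqref{eq:GPEVP} converges for all $\sigma\ge0$. The following two results show what a proof would have to overcome. In both, $\D=(0,1)^d$, $W=0$, and $\Omega=0$. The first shows that the factor $\frac12$ in Proposition~\ref{prop:lyapunov} is optimal up to a factor of three.

\begin{proposition}
For every $\theta\in(0,\frac16]$ there are $\kappa>0$ and $u\in\Sph\cap C_c^\infty(\D)$ such that the undamped step with $\sigma=\theta E(u)$ satisfies $E(u^+)>E(u)=M(u)$.
\end{proposition}
\begin{proof}
For a bounded real function $u$ with $\|u\|=1$, set
\[
s=\tfrac\theta4\|u\|_{L^4}^4,\qquad w_\infty=\frac{(\gamma_\infty+2u^2)\,u}{s+3u^2},
\]
where $\gamma_\infty$ is determined by $(w_\infty,u)=1$. A normalized function which is proportional to $y$ on a set of measure $\eps$ and to $1$ elsewhere has $\|\cdot\|_{L^4}^4=1+\eps(y^2-1)^2+O(\eps^2)$. Let $u$ be of this form with $y=y_0:=72^{-1/2}$. Then $w_\infty/\|w_\infty\|$ is of the same form, and as $\eps\to0$ its ratio tends to
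\[
y_1=y_0\,\frac{\theta/4+1+2y_0^2}{\theta/4+3y_0^2}\ge\frac{77}6\,y_0>\sqrt2 .
\]
For small $\eps$ we conclude that $\|w_\infty\|_{L^4}>\|w_\infty\|\,\|u\|_{L^4}$ and $\|u\|_{L^\infty}^2<\frac{21}{16}\|u\|_{L^4}^4$. Both inequalities persist if $u$ is cut off near $\partial\D$, mollified, and normalized. We fix such a smooth $u$. The second inequality gives $M(u)=E(u)$ for every $\kappa$.

Now divide \eqref{eq:h} by $\kappa$ and let $\kappa\to\infty$, so that $\sigma/\kappa\to s>0$. By \eqref{eq:gamma}, $\kappa^{-1}\|h\|_V^2+\|h\|^2$ stays bounded. Passing to the limit in \eqref{eq:h} shows that $h$ converges weakly in $L^2(\D)$ to $h_\infty:=w_\infty-u$. Moreover, \eqref{eq:tested} gives
\[
\limsup\,((s+3u^2)h,h)\le-(u^3,h_\infty)=((s+3u^2)h_\infty,h_\infty),
\]
so the convergence is strong. Fatou's lemma yields
\[
\liminf\frac{E(u^+)}\kappa\ge\frac{\|w_\infty\|_{L^4}^4}{4\|w_\infty\|^4}>\frac{\|u\|_{L^4}^4}4=\lim\frac{E(u)}\kappa.\qedhere
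\]
\end{proof}

The proof of Theorem~\ref{thm:small} remains valid if $V$ is replaced by any finite-dimensional subspace, whereas that of Lemma~\ref{lem:max} does not. The second result shows that no argument valid for all Galerkin spaces can cover the undamped method with $\sigma=0$.

\begin{proposition}
There are $\kappa>0$ and a four-dimensional real subspace of $V$ on which the Galerkin version of \eqref{eq:h}--\eqref{eq:step} with $\sigma=0$ and $\tau=1$ has an attracting cycle of length four.
\end{proposition}
\begin{proof}
We first consider the energy $\frac14\sum_ix_i^4$ on $\R^4$. As mass matrix we take the symmetric circulant matrix $K$ with first row $(1,t,-6t^2,t)$, where $t>0$ is small. By homogeneity the step acts on rays, and \eqref{eq:w} becomes
\[
w_i=\frac23x_i+\gamma\,\frac{(Kx)_i}{3x_i^2},\qquad \gamma=\frac{x^\top Kx}{\sum_i(Kx)_i^2/x_i^2}.
\]
Let $x=(1,\zeta t^3,\eta t^2,\xi t)$ with $(\xi,\eta,\zeta)$ near $(2,4,8)$. Then
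\[
Kx=\big(1+O(t^2),\ t+O(t^3),\ (\xi+\eta-6)t^2+O(t^4),\ (1+\xi)t+O(t^3)\big)
\]
and $\gamma=\zeta^2t^4(1+O(t^2))$. It follows that $(w_2,w_3,w_4,w_1)/w_2=(1,\zeta^+t^3,\eta^+t^2,\xi^+t)$, where $(\xi^+,\eta^+,\zeta^+)$ is a rational function of $(t,\xi,\eta,\zeta)$ that is smooth at $t=0$ and there equals
\[
\big(2,\ 2\xi,\ 2\eta+\zeta^2(\xi+\eta-6)/\eta^2\big).
\]
This limit map has the fixed point $(2,4,8)$ with nilpotent Jacobian. By the implicit function theorem, an attracting fixed point exists for small $t$. Since the step commutes with cyclic permutations, we obtain an attracting cycle of length four. The Hessian of the energy is positive definite along the cycle. The step thus depends smoothly on the data there, and the cycle persists under small changes of $K$ and of the coefficients of the energy.

It remains to realize such a change. Choose real $\psi_1,\dots,\psi_4\in C_c^\infty(\D)$ with Gram matrix $K$. Choose real $\phi_1,\dots,\phi_4\in C_c^\infty(\D)$ with disjoint supports, $\|\phi_i\|_{L^4}=1$, and $\|\phi_i\|\le\eps^2$. As $\eps\to0$, the Gram matrix of $v_i=\psi_i+\phi_i/\eps$ tends to $K$, and $\eps^4\|\sum_ix_iv_i\|_{L^4}^4\to\sum_ix_i^4$. Fix a small $\eps$ and then take $\kappa$ so large that the quadratic part of $\eps^4E/\kappa$ on the span of the $v_i$ is small. For $\sigma=0$, a positive factor in the energy does not change the step, which proves the claim.
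\end{proof}

\section{Quadratic convergence of the shifted $J$-method}\label{sec:quad}
\subsection{Local convergence}
For $u\in\Sph$ we extend the constrained Hessian to the symmetric operator $G(u)\colon V\to V^*$ given by
\[
\langle G(u)v,z\rangle=\langle(E''(u)-\lambda(u)\I)P_uv,P_uz\rangle+(u,v)(u,z).
\]
It is a compact perturbation of $a$ and depends locally Lipschitz continuously on $u$. For $\sigma=-\lambda(u)+\delta$ with $\delta>0$, problem \eqref{eq:h} is equivalent to
\begin{equation}\label{eq:newton}
(G(u)+\delta\I)\,h=-r(u).
\end{equation}
Indeed, testing \eqref{eq:newton} with $u$ shows that $h\in T_u$. For $v\in T_u$, differentiating $r$ and the identity $\langle r(u),u\rangle=0$ along $\Sph$ gives $r'(u)v=G(u)v-\langle r(u),v\rangle\I u$. If $u$ and $u+v$ both lie in $\Sph$, then $(u,v)=-\frac12\|v\|^2$. Hence, uniformly on bounded sets,
\begin{equation}\label{eq:taylor}
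r(u+v)=r(u)+G(u)v+O\big(\|v\|_V^2+\varrho(u)\|v\|_V\big).
\end{equation}

We call an eigenfunction $u^*$ \emph{Morse--Bott} if it lies on a $C^1$-submanifold $\N\subset\Sph$ of eigenfunctions with $\dim\N=\dim\ker G(u^*)$. This includes the quasi-isolated ground states of \cite{HH26}, for which $\N$ is the phase orbit, and the rotational orbits of \cite{FT25}. No sign condition is imposed on $G(u^*)$, so excited states are allowed. Since $\ci u^*\in\ker G(u^*)$, the classical theory of Newton's method does not apply to the Rayleigh shift $-\lambda(u)$. We therefore add a multiple of the residual, an idea used for convex minimization in \cite{LFQY04}.

\begin{theorem}[quadratic convergence]\label{thm:quad}
Let $u^*$ be a Morse--Bott eigenfunction. There are constants $c_0,C_1\ge1$ and $\eps>0$ with the following property. Let $c\ge c_0$ and let $u^0\in\Sph$ satisfy $\|u^0-u^*\|_V\le\eps$ and $c\,\varrho(u^0)\le\eps$. Then the undamped iteration \eqref{eq:h}--\eqref{eq:step} with
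\begin{equation}\label{eq:rayleigh}
\sigma_n=-\lambda(u^n)+c\,\varrho(u^n),
\end{equation}
stopped if it reaches an eigenfunction, is well defined and satisfies
\begin{equation}\label{eq:quad}
\|h^n\|_V\le C_1\varrho(u^n),\qquad \varrho(u^{n+1})\le C_1c\,\varrho(u^n)^2 .
\end{equation}
The iterates converge to an eigenfunction $u^\infty$, and $\|u^{n+1}-u^\infty\|_V\le C\,c\,\|u^n-u^\infty\|_V^2$.
\end{theorem}
\begin{proof}
All constants below are independent of $c$. For $p\in\N$, \eqref{eq:taylor} shows that the tangent space of $\N$ at $p$ is contained in $\ker G(p)$. By the min-max principle, the eigenvalues $\nu_j$ of $G(p)$ with respect to $\I$ depend continuously on $p$. Counting dimensions, we find $\nu>0$ such that, for all $p\in\N$ near $u^*$, the kernel equals the tangent space and all nonzero eigenvalues satisfy $|\nu_j|\ge2\nu$.

For a fixed large $s$, the operators $G(p)+s\I$ are uniformly coercive. In the eigenbasis, the squared norms of $V$ and $V^*$ are thus uniformly equivalent to $\sum_j(\nu_j+s)^{\pm1}v_j^2$. Consequently, for $0<\delta\le\nu$,
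\begin{equation}\label{eq:resolvent}
\|(G(p)+\delta\I)^{-1}\|_{V^*\to V}\le C/\delta,\qquad \|(G(p)+\delta\I)^{-1}G(p)\|_{V\to V}\le C,
\end{equation}
and $\|v\|_V\le C\|G(p)v\|_{V^*}$ for all $v$ that are $V$-orthogonal to $\ker G(p)$.

Let $u\in\Sph$ be close to $u^*$ with $\varrho:=\varrho(u)>0$ and $\delta:=c\varrho\le\nu$. Let $p\in\N$ be a nearest point in $V$. Then $v=u-p$ is $V$-orthogonal to $\ker G(p)$, and $r(u)=G(p)v+O(\|v\|_V^2)$ by \eqref{eq:taylor}. This gives $\|v\|_V\le C\varrho$ and hence $\|G(u)-G(p)\|_{V\to V^*}\le C\delta/c$. If $c_0$ is large enough, a Neumann series and \eqref{eq:resolvent} show that \eqref{eq:newton} is uniquely solvable, with
\[
\|h\|_V\le2\|(G(p)+\delta\I)^{-1}r(u)\|_V\le C\big(\|v\|_V+\|v\|_V^2/\delta\big)\le C\varrho .
\]
Since $u^+-u=h+O(\|h\|_V^2)$, equations \eqref{eq:taylor} and \eqref{eq:newton} yield $r(u^+)=-\delta\I h+O(\varrho^2)$. This proves \eqref{eq:quad} for one step.

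For small $\eps$, the residual is therefore at least halved in each step, and the total length of the steps is at most $C\varrho(u^0)$. By induction, the iterates stay in the neighborhood considered above. They converge to an eigenfunction $u^\infty$ with $\|u^n-u^\infty\|_V\le C\varrho(u^n)$. The last claim follows from \eqref{eq:quad} and $\varrho(u^n)\le C\|u^n-u^\infty\|_V$.
\end{proof}

\subsection{Combination of the two shifts}
The constants of Theorem~\ref{thm:quad} need not be known. We run \eqref{eq:Jplain} with $\sigma_n=\frac12E(u^n)$. Whenever $0<\varrho(u^n)\le\frac1{16}$, we start a trial sequence $v^0=u^n,v^1,\dots$ of undamped steps with the shift \eqref{eq:rayleigh} and $c=\varrho(u^n)^{-1/2}$. The trial is aborted as soon as its direction $h^k$ is not uniquely defined or one of the tests
\[
\|h^k\|_V\le c\,\varrho(v^k),\qquad \varrho(v^{k+1})\le c^{3/2}\varrho(v^k)^2
\]
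fails. In that case the original iteration resumes from $u^n$. The procedure stops if it reaches an eigenfunction, and we exclude this case below.

\begin{conclusion}
For every $u^0\in\Sph$, either all trials are aborted and $u^n$ converges to an eigenfunction, or some trial converges to an eigenfunction $v^\infty$ with $\|v^k-v^\infty\|_V\le C\,2^{-2^k}$. The second case occurs whenever the limit in Theorem~\ref{thm:main} is Morse--Bott.
\end{conclusion}
\begin{proof}
If all trials are aborted, Theorem~\ref{thm:main} applies. In a trial that is never aborted, the numbers $\eps_k=c^{3/2}\varrho(v^k)$ satisfy $\eps_0\le\frac12$ and $\eps_{k+1}\le\eps_k^2$. The first test then shows that $v^k$ is bounded in $V$ and converges at the stated rate. Finally, as $n\to\infty$ we have $c\to\infty$ and $c\,\varrho(u^n)\to0$. If the limit of $u^n$ is Morse--Bott, then for large $n$ Theorem~\ref{thm:quad} applies with $c\ge\max\{c_0,C_1^2\}$, and both tests are always passed.
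\end{proof}

\section{Conclusion}
We have shown that the $J$-method for the GPEVP can be globalized by its shift alone. Half of the current energy suffices for convergence of the full sequence from every initial value, with or without rotation. Every smaller nonnegative shift works after finitely many damped steps, and a corrected Rayleigh shift gives quadratic convergence at Morse--Bott eigenfunctions. The main theorem uses a maximum principle and is stated for the continuous problem, so it does not automatically carry over to a given discretization. Global convergence of the undamped iteration for \eqref{eq:GPEVP} with shifts $0\le\sigma_n<\frac12E(u^n)$ remains open in general.

\end{document}
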